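\documentclass[12pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\SVC}{\mathsf{SVC}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\EI}{\mathsf{EI}}
\newcommand{\NI}{\mathsf{NI}}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Spec}{\mathfrak{S}}
\newcommand{\res}{{\upharpoonright}}
\DeclareMathOperator{\Hom}{Hom}
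\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\fix}{fix}

\title{A Classification of the Subgroups of Injective\\
Abelian Groups without the Axiom of Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blass proved that the axiom of small violations of choice yields enough injective abelian groups, whereas $\ZF$ does not yield even one nonzero injective. We determine what can happen between these extremes. If a nonzero injective exists, then the groups that embed in injectives are those whose set of torsion primes lies in a certain ideal, and we show that every ideal of sets of primes occurs in a model of $\ZF$. It follows that one nonzero injective does not give enough injectives, and that having enough injectives does not imply small violations of choice. No large cardinals are used.
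\end{abstract}

\tableofcontents

\section{Introduction}

Baer's theorem that every abelian group embeds in an injective one \cite{Baer} underlies the construction of right derived functors. Its usual proof uses the injectivity of divisible groups, which Blass \cite{Blass} showed in 1979 to be equivalent over $\ZF$ to the axiom of choice.

Blass also showed that Baer's theorem itself needs much less. He introduced the axiom $\SVC$ of \emph{small violations of choice}: there is a set $Z$ such that every nonempty set is a surjective image of $Z\times\alpha$ for some ordinal $\alpha$. He proved that $\SVC$ implies Baer's theorem, and he constructed a model of $\ZF$ whose only injective abelian group is $0$.

\paragraph{The known picture}
Write $\EI$ for the statement that every abelian group embeds in an injective one, and $\NI$ for the statement that there is a nonzero injective abelian group. The results of Blass are
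\[
\SVC\ \Longrightarrow\ \EI\ \Longrightarrow\ \NI
\qquad\text{and}\qquad \ZF\nvdash\NI .
\]
They leave open whether the two implications can be reversed. Does a single nonzero injective produce enough of them? Is the sufficient condition $\SVC$ also necessary? To our knowledge, neither question has been answered. The usual models are of no help, because $\SVC$ holds in every symmetric extension of a model of $\ZFC$ by a set forcing \cite{Blass}.

\paragraph{Our main result}
We answer both questions negatively, by finding all the possibilities for the class of groups that embed in injectives.

For an abelian group $A$, let $\tor(A)$ be the set of primes that occur as orders of elements of $A$. An elementary argument in $\ZF+\NI$ gives an ideal $\Spec$ of sets of primes such that $A$ embeds in an injective group exactly when $\tor(A)\in\Spec$ (Proposition~\ref{prop:spectrum}). We call $\Spec$ the \emph{injective spectrum}. Our main theorem says that $\ZF$ puts no constraint on it.

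\begin{theorem}\label{thm:main}
Let $M$ be a countable transitive model of $\ZFC$. In $M$, let $\cI$ be an ideal, proper or not, of sets of primes, and let $\delta\geq\omega+\omega$ be an ordinal. There is a transitive model $N\supseteq M$ of $\ZF$, with the same ordinals and the same $V_\delta$ as $M$, in which:
\begin{enumerate}
\item $\SVC$ fails;
\item for every ring $R$, an $R$-module $A$ embeds in an injective $R$-module if and only if $\tor(A)\in\cI$.
\end{enumerate}
\end{theorem}

The improper ideal gives a model of $\EI+\neg\SVC$. The ideal $\{\emptyset\}$ gives a model of $\NI+\neg\EI$, in which the subgroups of injective groups are exactly the torsion-free groups. The ideal of finite sets gives a model in which $\Q$ and all the Pr\"ufer groups $\Z(p^\infty)$ are injective, although $\Q/\Z=\bigoplus_p\Z(p^\infty)$ embeds in no injective group.

\paragraph{The model (Sections~\ref{sec:bpi} and~\ref{sec:model})}
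For every prime $p$ and every sufficiently large regular cardinal $\kappa$, we add a cycle of length $p$ whose vertices are sets of Cohen subsets of $\kappa$. The symmetries are arranged so that base points can be chosen uniformly in the cycles whose lengths lie in $S$ exactly when $S\in\cI$. Symmetric extensions of proper class length go back to Monro \cite{Monro} and Blass \cite{Blass}; see also Karagila \cite{Karagila}.

The model is the union of a chain of set-sized extensions $N_\lambda$. Each of these lies between two models of the Boolean prime ideal theorem $\BPI$,
\[
N^-_\lambda\subseteq N_\lambda\subseteq N^+_\lambda .
\]
The smaller one forgets the cycles, and the larger one has base points for all of them. The proof of $\BPI$ is a many-sorted form of the theorem of Halpern and L\'evy \cite{HalpernLevy}. It uses Harrington's forcing proof of the Halpern--L\"auchli theorem \cite{HalpernLauchli,TF}, which Ransom \cite{Ransom} has applied to generalized Cohen models. We include the argument for completeness and claim no novelty for its method.

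\paragraph{Producing injectives (Section~\ref{sec:average})}
For $S\in\cI$ we use a compact divisible group $K_S$ with $\tor(K_S)=S$. An extension problem with values in $K_S$ has a solution in $N^+_\lambda$, by compactness. We average this solution over finite groups of rotations of the cycles, whose orders are invertible in $K_S$. We then take the limit along an ultrafilter from $N^-_\lambda$. The rotations do not move that ultrafilter, so the limit belongs to $N_\lambda$. A precedent for averaging over symmetries is Pincus's separation of the Hahn--Banach theorem from $\BPI$ \cite{Pincus}.

\paragraph{Excluding injectives (Section~\ref{sec:classification})}
An injective module with $p$-torsion for every $p\in S$ can distinguish adjacent vertices, uniformly, in any set of cycles with lengths in $S$. If $S\notin\cI$, this is impossible for cycles that are added later than the module.

\paragraph{Notation}
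We write $\Pi$ for the set of primes and $\T$ for $\mathbb{R}/\Z$. An \emph{ideal} is a family of subsets of $\Pi$ that contains $\emptyset$ and is closed under subsets and finite unions. Rings are unital and modules are left modules. Groups other than permutation groups are abelian.

\paragraph{Outline}
Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:spectrum} introduces the injective spectrum. Section~\ref{sec:bpi} proves $\BPI$ in sorted Cohen models. The model $N$ is built in Section~\ref{sec:model}, and its injectives are constructed in Section~\ref{sec:average}. Section~\ref{sec:classification} finishes the proof of Theorem~\ref{thm:main} and draws its consequences. Section~\ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries on injectives and symmetric extensions}\label{sec:prelim}

We first recall some standard facts about injectives, checking how much choice they use. We then fix our conventions on forcing.

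\subsection{Injective modules without choice}

\begin{definition}
An $R$-module $I$ is \textbf{injective} if, whenever $A$ is a submodule of $B$, every homomorphism $A\to I$ extends to $B$. An injective group is an injective $\Z$-module.
\end{definition}

\begin{lemma}[$\ZF$]\label{lem:closure}
\leavevmode
\begin{enumerate}
\item Finite products and retracts of injective modules are injective. If $I$ is injective, so is $I^Y$ for every set $Y$.
\item If the additive group of an $R$-module $A$ embeds in an injective group, then $A$ embeds in an injective $R$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion is immediate. Homomorphisms $B\to I^Y$ correspond naturally to homomorphisms from the direct sum $B^{(Y)}$ to $I$. So an extension problem for $I^Y$ along $A\subseteq B$ is a single extension problem for $I$ along $A^{(Y)}\subseteq B^{(Y)}$.

(2) Let $j\colon A\to I$ be an additive embedding in an injective group. The module $\Hom_\Z(R,I)$ is injective, because $\Hom_R(-,\Hom_\Z(R,I))\cong\Hom_\Z(-,I)$. The map $a\mapsto(r\mapsto j(ra))$ embeds $A$ in it.
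\end{proof}

Recall that $\BPI$ asserts that every nontrivial Boolean algebra has an ultrafilter. Over $\ZF$ it implies that every proper filter extends to an ultrafilter, and that products of compact Hausdorff spaces are compact \cite{LRN,JechAC}. The next consequence is folklore.

\begin{lemma}[$\ZF+\BPI$]\label{lem:compact}
Every divisible compact Hausdorff group $K$ is injective as an abstract group.
\end{lemma}

\begin{proof}
Let $A\subseteq B$ and $f\colon A\to K$. For a finitely generated subgroup $C$ of $B$, consider the set of functions $h\in K^B$ that are additive on $C$ and agree with $f$ on $A\cap C$. This set is closed. It is nonempty, since divisibility lets us extend $f\res(A\cap C)$ to $C$ one generator at a time. These sets have the finite intersection property, so they have a common element. Any such element is a homomorphism extending $f$.
\end{proof}

\begin{example}\label{ex:KS}
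For $S\subseteq\Pi$, let $\Z_S$ be the group of rationals that can be written with a denominator divisible by no prime in $S$. Put
\[
K_S=\Hom(\Z_S,\T).
\]
This is a nonzero closed subgroup of $\T^{\Z_S}$, hence a compact Hausdorff group.

If $p\notin S$, multiplication by $p$ is bijective on $\Z_S$ and therefore on $K_S$. If $p\in S$, then $p\Z_S$ has index $p$ in $\Z_S$. Every character of $p\Z_S$ then extends to $\Z_S$ in exactly $p$ ways, so multiplication by $p$ on $K_S$ is surjective with kernel of order $p$. Thus $K_S$ is divisible and $\tor(K_S)=S$.
\end{example}

\subsection{Symmetric extensions}

Let $M$ be a countable transitive model of $\ZFC$. We refer to \cite[Ch.~5]{JechAC} and \cite[Ch.~15]{JechST} for the following material.

A \emph{symmetric system} in $M$ consists of a poset $\PP$, a group acting on it by automorphisms, and a normal filter of subgroups. Names are sets of pairs $(\dot z,r)$ with $\dot z$ a name and $r\in\PP$. A name is \emph{hereditarily symmetric} if its stabilizer is in the filter and all names in its domain are hereditarily symmetric. The class of these names is denoted by $\HS$.

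If $G$ is generic over $M$, then $W=\{\dot x^G:\dot x\in\HS\}$ is a transitive model of $\ZF$ with $M\subseteq W\subseteq M[G]$. The forcing relation $\Vdash$ with quantifiers ranging over $\HS$ is definable in $M$, satisfies the truth lemma for $W$, and is invariant under the group. On bounded formulas it agrees with the ordinary forcing relation, which is invariant under every automorphism of $\PP$.

We write $X^\bullet$ for the canonical name of the set of values of a set $X$ of names, and we use the same notation for pairs and indexed families.

\begin{definition}\label{def:sorted}
Consider a set of \textbf{rows}, partitioned into infinite sets called \textbf{sorts}. Assign to each row $e$ a nonempty atomless poset $Q_e$ that depends only on the sort of $e$. The associated \textbf{row forcing} $\PP$ consists of the functions $r$ on finite sets of rows with $r(e)\in Q_e$. We put $r\leq r'$ if $\dom r\supseteq\dom r'$ and $r(e)\leq r'(e)$ for all $e\in\dom r'$.

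A \textbf{sorted Cohen system} is a symmetric system on $\PP$ of the following form. Its group consists of sort-preserving permutations of the rows and contains all those that move only finitely many rows. Its filter is generated by the pointwise stabilizers $\fix(E)$ of the finite sets $E$ of rows.
\end{definition}

A generic filter $G$ on $\PP$ gives a filter $G_e$ on each $Q_e$, and $r\in G$ if and only if $r(e)\in G_e$ for all $e\in\dom r$. We write $\PP\res E$ for the set of conditions with domain contained in $E$, and $G\res E$ for $G\cap(\PP\res E)$.

\begin{lemma}[restriction]\label{lem:restrict}
Consider a symmetric system on a row forcing whose group contains all sort-preserving permutations that move finitely many rows. Suppose that $\dot x_1,\dots,\dot x_n\in\HS$ are fixed by every such permutation that fixes the finite set $E$ pointwise. If $r\Vdash\varphi(\dot x_1,\dots,\dot x_n)$, then $r\res E\Vdash\varphi(\dot x_1,\dots,\dot x_n)$.
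\end{lemma}

\begin{proof}
Let $r'\leq r\res E$. Since the sorts are infinite, one of these permutations $\pi$ fixes $E$ pointwise and moves $\dom r\setminus E$ off $\dom r'$. Then $\pi r$ is compatible with $r'$ and forces the same statement as $r$. So no extension of $r\res E$ forces its negation.
\end{proof}

\section{A characterization of the subgroups of injective groups}\label{sec:spectrum}

In this section we work in $\ZF$ and isolate the invariant that decides which groups embed in injectives.

\begin{definition}
The \textbf{injective spectrum} is
\[
\Spec=\{S\subseteq\Pi : S\subseteq\tor(I)\text{ for some injective group }I\}.
\]
\end{definition}

The spectrum is an ideal, because $0$ is injective and $\tor(I\times I')=\tor(I)\cup\tor(I')$. The usual embedding by evaluation shows that it is a complete invariant.

\begin{proposition}[$\ZF+\NI$]\label{prop:spectrum}
A group $A$ embeds in an injective group if and only if $\tor(A)\in\Spec$. In particular, $\EI$ holds if and only if $\Pi\in\Spec$.
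\end{proposition}

\begin{proof}
If $A\subseteq I$, then $\tor(A)\subseteq\tor(I)$. Conversely, suppose that $\tor(A)\subseteq\tor(I)$ with $I$ injective. By $\NI$ and Lemma~\ref{lem:closure}, we may assume that $I\neq0$.

Let $a\in A$ be nonzero. If $a$ has infinite order, send it to any nonzero element of $I$. Otherwise some prime $p\in\tor(A)$ divides its order, and we send it to an element of order $p$. In both cases we obtain a homomorphism $\Z a\to I$, which extends to $A$ and does not vanish at $a$. Hence the evaluation map $A\to I^{\Hom(A,I)}$ is an embedding. Its codomain is injective by Lemma~\ref{lem:closure}.

The last assertion follows because $\tor(\Q/\Z)=\Pi$.
\end{proof}

\begin{example}
Under $\SVC$ the spectrum is the improper ideal, by \cite{Blass}. The same holds under $\BPI$, since $\T$ is then injective by Lemma~\ref{lem:compact}.
\end{example}

\section{Proving the prime ideal theorem in sorted Cohen models}\label{sec:bpi}

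The models $N^-_\lambda$ and $N^+_\lambda$ will come from sorted Cohen systems. Here we prove that all such models satisfy $\BPI$. We begin with a statement of Halpern--L\"auchli type for arbitrary posets, proved by Harrington's method.

\subsection{A partition lemma}

\begin{definition}
Let $Q_1,\dots,Q_d$ be nonempty posets, with $d\geq1$. A \textbf{grid} is a tuple $\sigma=(\sigma_1,\dots,\sigma_d)$, where $\sigma_k$ is a function from a nonempty finite set into $Q_k$. It is \textbf{below} $q\in\prod_kQ_k$ if, for each $k$, all values of $\sigma_k$ are $\leq q_k$. A \textbf{colouring} of $\sigma$ is a function $\prod_k\dom\sigma_k\to\{0,1\}$.

A \textbf{copy} of a grid $\rho$ in $\sigma$ is a tuple of injections $u_k\colon\dom\rho_k\to\dom\sigma_k$ such that $\sigma_k(u_k(j))\leq\rho_k(j)$ for all $k$ and $j$. The copy \textbf{has colour} $\varepsilon$ if the colouring is constantly $\varepsilon$ on $\prod_k\ran u_k$.
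\end{definition}

\begin{lemma}[$\ZFC$]\label{lem:grid}
Suppose that a grid $\rho(q,\varepsilon)$ below $q$ is given for every $q\in\prod_kQ_k$ and $\varepsilon\in\{0,1\}$. Then there is a grid $\sigma$ such that every colouring of $\sigma$ admits, for some $q$ and $\varepsilon$, a copy of $\rho(q,\varepsilon)$ of colour $\varepsilon$.
\end{lemma}

\begin{proof}
Call a colouring \emph{bad} if it admits no such copy, and suppose that every grid has a bad colouring. Let $\mu$ be an infinite cardinal with $\mu\geq|Q_k|$ for all $k$, and let $\theta=\beth_{2d-1}(\mu)^+$. The Erd\H{o}s--Rado theorem \cite[Ch.~9]{JechST} gives $\theta\to(\mu^+)^{2d}_\mu$.

Force with the grids whose domains are subsets of $\theta$, where a stronger grid has larger domains and smaller values. A bad colouring of a grid restricts to a bad colouring of every weaker grid. By compactness of $2^{\theta^d}$ in the generic extension, there is therefore a function $\theta^d\to\{0,1\}$ whose restriction to each grid in the generic filter is bad. Let $\dot\chi$ be a name for such a function.

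For each $\alpha=(\alpha_1,\dots,\alpha_d)\in\theta^d$, choose a condition $\sigma^\alpha$ that decides $\dot\chi(\alpha)$ and has $\alpha_k\in\dom\sigma^\alpha_k$ for all $k$. Let $e_{k,a}(\alpha)$ be the $a$-th element of $\dom\sigma^\alpha_k$ in increasing order. The \emph{type} of $\alpha$ consists of the value decided and, for each $k$, the position of $\alpha_k$ in $\dom\sigma_k^\alpha$ and the list of values $\sigma^\alpha_k(e_{k,a}(\alpha))$. The \emph{overlap} of a pair $(\alpha,\beta)$ is the set
\[
\{(k,a,b):e_{k,a}(\alpha)=e_{k,b}(\beta)\}.
\]

An increasing sequence $\xi_1<\xi_1'<\dots<\xi_d<\xi_d'$ in $\theta$ gives $2^d$ tuples, by selecting $\xi_k$ or $\xi'_k$ in each coordinate. Colour the sequence by the types of these tuples and the overlaps of all pairs of them, indexed by the selections. There are at most $\mu$ colours. Inside a homogeneous set of size $\mu^+$, choose subsets $H_1<\dots<H_d$ of order type $\omega$, and put $H=\prod_kH_k$.

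All members of $H$ have the same type. In particular, there are $\varepsilon$ and $q$ such that $\sigma^\alpha\Vdash\dot\chi(\alpha)=\varepsilon$ and $\sigma^\alpha_k(\alpha_k)=q_k$ for all $\alpha\in H$ and all $k$. Moreover, the overlap of a pair $(\alpha,\beta)$ from $H$ depends only on its \emph{shape}, which records for each $k$ whether $\alpha_k<\beta_k$, $\alpha_k=\beta_k$ or $\alpha_k>\beta_k$.

For any shape there are $\alpha,\beta,\gamma\in H$ such that $(\alpha,\beta)$, $(\beta,\gamma)$ and $(\alpha,\gamma)$ all have that shape. If $(k,a,b)$ belongs to the corresponding overlap, then
\[
e_{k,a}(\beta)=e_{k,b}(\gamma)=e_{k,a}(\alpha)=e_{k,b}(\beta),
\]
so $a=b$. Since the types agree, it follows that $\sigma^\alpha_k$ and $\sigma^\beta_k$ agree on their common domain for all $\alpha,\beta\in H$.

Now let $\rho=\rho(q,\varepsilon)$ and choose injections $u_k\colon\dom\rho_k\to H_k$. The coordinatewise union of the $\sigma^\alpha$ for $\alpha\in\prod_k\ran u_k$ is a grid, and its $k$-th component has value $q_k$ at each $u_k(j)$. Lower this value to $\rho_k(j)$. In the resulting condition, $(u_k)_k$ is a copy of $\rho$, and the condition forces that $\dot\chi$ gives this copy the colour $\varepsilon$. This contradicts the choice of $\dot\chi$.
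\end{proof}

\subsection{Constructing ultrafilters}

\begin{theorem}\label{thm:bpi}
The symmetric extension $W$ of $M$ given by a sorted Cohen system and a generic filter $G$ satisfies $\BPI$.
\end{theorem}

\begin{proof}
Let $B\in W$ be a nontrivial Boolean algebra. Choose a finite set $E$ of rows such that $\fix(E)$ fixes a name $\dot B\in\HS$ for $B$ and names for its operations. Call a set \emph{$E$-supported} if it has a name in $\HS$ fixed by $\fix(E)$. We write $x^1=x$ and $x^0=\neg x$.

\smallskip
\emph{A maximal $E$-supported filter.}
A subset of $B$ defined in $W$ by a formula $\varphi$ with $E$-supported parameters has the name
\[
\{(\dot z,r)\in\dom\dot B\times\PP : r\Vdash\dot z\in\dot B\wedge\varphi(\dot z)\},
\]
which is fixed by $\fix(E)$. In $M$, enumerate as $\langle\dot Y_\alpha\rangle_\alpha$ all subsets of $\dom\dot B\times\PP$ fixed by $\fix(E)$. The sequence $\langle Y_\alpha\rangle_\alpha$ of their values is $E$-supported and includes every $E$-supported subset of $B$.

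Start from the filter $\{1\}$. At stage $\alpha$, adjoin $Y_\alpha\cap B$ if the filter so generated is proper, and take unions at limit stages. The final filter $F$ is proper. It is definable from $E$-supported parameters, so it has a name $\dot F$ fixed by $\fix(E)$. Write $F^*$ for the dual ideal. By construction:
\begin{itemize}
\item[$(*)$] an $E$-supported subset of $B$ is either contained in $F$ or has a nonempty finite subset whose meet is in $F^*$.
\end{itemize}
We show that $F$ is an ultrafilter. Suppose that $x\in B\setminus(F\cup F^*)$.

\smallskip
\emph{The conjugates of $x$.}
Choose a name $\dot x\in\HS$ for $x$ fixed by $\fix(E\cup\{e_1,\dots,e_d\})$, where $d\geq 1$ and the $e_k$ are distinct rows outside $E$. By Lemma~\ref{lem:restrict}, some $r\in G$ with domain $E\cup\{e_1,\dots,e_d\}$ forces $\dot x\in\dot B\setminus(\dot F\cup\dot F^*)$. The posets are atomless, so by genericity we may assume that $r(e_k)$ and $r(e_l)$ are incompatible whenever $e_k$ and $e_l$ are distinct rows of the same sort.

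Let $Q_k=\{q\in Q_{e_k}:q\leq r(e_k)\}$. Let $Z_k$ be the set of rows $e\notin E$ of the same sort as $e_k$ such that $r(e_k)\in G_e$. The sets $Z_k$ are pairwise disjoint.

Let $z=(z_1,\dots,z_d)$ be a tuple of distinct rows outside $E$, with $z_k$ of the same sort as $e_k$. Put $\dot x(z)=\pi\dot x$, where $\pi\in\fix(E)$ sends each $e_k$ to $z_k$. This name does not depend on the choice of $\pi$, and we denote its value by $x(z)$. If $z\in\prod_kZ_k$, then $\pi r\in G$, so $x(z)\in B\setminus(F\cup F^*)$.

\smallskip
\emph{The grids.}
Let $q\in\prod_kQ_k$ and $\varepsilon\in\{0,1\}$. Regard $q$ as the condition $e_k\mapsto q_k$. The name $\{(\pi\dot x,\pi q):\pi\in\fix(E)\}$ shows that the set
\[
\Bigl\{x(z)^\varepsilon : z\in\textstyle\prod_kZ_k\text{ and }q_k\in G_{z_k}\text{ for all }k\Bigr\}
\]
is $E$-supported for $\varepsilon=1$, and hence also for $\varepsilon=0$. This set is nonempty by genericity, and it is disjoint from $F$. By $(*)$, finitely many of its members have their meet in $F^*$. Enlarge the corresponding finite set of tuples to a product, and apply the truth lemma and Lemma~\ref{lem:restrict}. We obtain a grid $\rho$ below $q$ with the following properties:
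\begin{itemize}
\item the sets $\dom\rho_k$ are pairwise disjoint, and $\dom\rho_k$ consists of rows outside $E$ of the same sort as $e_k$;
\item for some $r_0\in G\res E$,
\begin{equation}\label{eq:pattern}
r_0\cup\rho_1\cup\dots\cup\rho_d\ \Vdash\ \bigwedge_{z\in\prod_k\dom\rho_k}\dot x(z)^\varepsilon\in\dot F^* .
\end{equation}
\end{itemize}
These properties can be expressed in $M[G\res E]$, which is a model of $\ZFC$. In that model, choose such a grid $\rho(q,\varepsilon)$ for each $q$ and $\varepsilon$, and let $\sigma$ be given by Lemma~\ref{lem:grid}.

\smallskip
\emph{The contradiction.}
By genericity we can rename the finitely many indices of $\sigma$ so that $\dom\sigma_k\subseteq Z_k$ and $\sigma_k(e)\in G_e$ for all $e\in\dom\sigma_k$. For a colouring $\chi$ of $\sigma$, put
\[
b_\chi=\bigwedge_{z\in\prod_k\dom\sigma_k}x(z)^{\chi(z)} .
\]
The finitely many elements $b_\chi$ have join $1$, so some $b_\chi$ is not in $F^*$. For this $\chi$, take a copy $(u_k)_k$ of some $\rho=\rho(q,\varepsilon)$ of colour $\varepsilon$. Extend $u_1\cup\dots\cup u_d$ to a permutation $\pi\in\fix(E)$. The image under $\pi$ of the condition in \eqref{eq:pattern} belongs to $G$. Hence
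\[
b_\chi\leq\bigwedge_{z\in\prod_k\ran u_k}x(z)^\varepsilon\in F^*,
\]
a contradiction.
\end{proof}

\section{Constructing the model}\label{sec:model}

From now on $M$, $\cI$ and $\delta$ are as in Theorem~\ref{thm:main}. We define $N$ together with its two auxiliary chains of models, and we verify $\ZF+\neg\SVC$.

\subsection{Three chains of symmetric extensions}

The following definitions are made in $M$. A \emph{level} is a regular cardinal greater than $|V_\delta|$. A \emph{row} is a tuple
\[
e=(\kappa,p,i,m)\qquad\text{with $\kappa$ a level, }p\in\Pi,\ i\in\Z/p,\ m\in\omega .
\]
Its poset is $Q_e=2^{<\kappa}$, ordered by reverse inclusion. The rows with given $(\kappa,p,i)$ form a \emph{block}, and the rows with given $(\kappa,p)$ form a \emph{family}. Let $\PP$ be the class of finite conditions on rows, as in Definition~\ref{def:sorted}. Let $\PP_\lambda$ be the set of conditions that use only levels below $\lambda$.

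\begin{definition}\label{def:groups}
We define three groups $\cG^+\subseteq\cG\subseteq\cG^-$ of permutations of the rows.
\begin{itemize}
\item $\cG^-$ consists of the permutations that preserve levels and are the identity outside finitely many families.
\item $\cG$ consists of those $\pi\in\cG^-$ for which there are elements $c_\pi(\kappa,p)\in\Z/p$ such that $\pi$ maps each block $(\kappa,p,i)$ onto the block $(\kappa,p,i+c_\pi(\kappa,p))$. We call $c_\pi$ the \textbf{shift} of $\pi$.
\item $\cG^+$ consists of those $\pi\in\cG$ with $c_\pi=0$.
\end{itemize}
For a finite set $E$ of rows, $\fix^+(E)$ and $\fix^-(E)$ are its pointwise stabilizers in $\cG^+$ and $\cG^-$. For $S\in\cI$ we put
\[
\fix(S,E)=\{\pi\in\cG\cap\fix^-(E) : c_\pi(\kappa,p)=0\text{ for all $\kappa$ and all }p\in S\}.
\]
\end{definition}

Every shift has finite support, and $\pi\mapsto c_\pi$ is a homomorphism with kernel $\cG^+$. The subgroups $\fix(S,E)$ are closed under finite intersections because $\cI$ is closed under finite unions. Also $\pi\fix(S,E)\pi^{-1}=\fix(S,\pi E)$ for $\pi\in\cG$.

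Restricting to the rows of level below $\lambda$, we obtain three symmetric systems on $\PP_\lambda$. Their groups are $\cG^-$, $\cG$ and $\cG^+$, and their filters are generated by the subgroups $\fix^-(E)$, $\fix(S,E)$ and $\fix^+(E)$ respectively. We denote their classes of hereditarily symmetric names by $\HS^-_\lambda$, $\HS_\lambda$ and $\HS^+_\lambda$. Since $\fix^+(E)\subseteq\fix(S,E)\subseteq\fix^-(E)$, we have
\[
\HS^-_\lambda\subseteq\HS_\lambda\subseteq\HS^+_\lambda .
\]
A permutation acts on $\PP_\lambda$-names through its restriction to the levels below $\lambda$, so each of the three classes increases with $\lambda$.

Let $G\subseteq\PP$ be a filter that meets every dense class definable over $M$ with parameters. Each $G\cap\PP_\lambda$ is generic for $\PP_\lambda$ and gives symmetric extensions $N^-_\lambda\subseteq N_\lambda\subseteq N^+_\lambda$. We put
\[
\HS=\bigcup_\lambda\HS_\lambda,\qquad N=\bigcup_\lambda N_\lambda,
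\]
where $\lambda$ ranges over the ordinals of $M$.

\begin{lemma}\label{lem:sandwich}
For every $\lambda$:
\begin{enumerate}
\item $N^-_\lambda$ and $N^+_\lambda$ satisfy $\BPI$;
\item if $x\in N^+_\lambda$ and $x\subseteq y\in M$, then $x\in N^-_\lambda$;
\item $N^+_\lambda$ has the same $V_\delta$ as $M$, and hence so do $N^-_\lambda$, $N_\lambda$ and $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both models come from sorted Cohen systems, so Theorem~\ref{thm:bpi} applies. For $\cG^-$ a sort consists of all rows of one level, and for $\cG^+$ the sorts are the blocks.

(2) Let $\dot x\in\HS^+_\lambda$ be a name for $x$ fixed by $\fix^+(E)$. By Lemma~\ref{lem:restrict},
\[
x=\{z\in y : r\Vdash\check z\in\dot x\text{ for some }r\in G\res E\}.
\]
So $x$ is obtained by separation from $G\res E$ and a relation in $M$. The canonical name of $G\res E$ is in $\HS^-_\lambda$, and therefore $x\in N^-_\lambda$.

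(3) The same formula shows that $x\in M[G\res E]$. The poset $\PP\res E$ is closed under decreasing sequences of length at most $|V_\delta|$, so it adds no subsets of $V^M_\delta$. The claim follows by induction on rank.
\end{proof}

\subsection{Verifying the axioms}

\begin{theorem}\label{thm:zf}
$N$ is a transitive model of $\ZF$ with the same ordinals as $M$.
\end{theorem}

\begin{proof}
The model $N$ is the union of a chain of transitive models of $\ZF$ with the ordinals of $M$. So it remains to check Separation, Collection and Power Set.

For $\lambda\leq\mu$, the poset $\PP_\lambda$ is a factor of $\PP_\mu$. The forcing relation for atomic formulas can thus be computed in any $\PP_\lambda$ that contains the condition and over which the names are defined. In particular, it is definable in $M$. Extend it to all formulas by the usual clauses, with quantifiers ranging over $\HS$. The usual induction on formulas gives definability, invariance under $\cG$ and, by the genericity of $G$, the truth lemma for $N$. The proof of Lemma~\ref{lem:restrict} applies with the blocks as sorts. Consequently, a statement true in $N$ about names in $\HS_\lambda$ is forced by a condition in $G\cap\PP_\lambda$. This remains true if the statement also mentions names fixed by all of $\cG$.

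Let $y\in N$. Choose $\lambda$ so that $y$ and the parameters of the formula $\varphi$ under consideration have names in $\HS_\lambda$, and let $\dot y\in\HS_\lambda$ name $y$.

\smallskip
\emph{Separation.}
The name $\{(\dot z,r)\in\dom\dot y\times\PP_\lambda : r\Vdash\dot z\in\dot y\wedge\varphi(\dot z)\}$ belongs to $\HS_\lambda$. Its value is $\{z\in y:N\models\varphi(z)\}$.

\smallskip
\emph{Collection.}
Let $X_\nu$ be the set of names in $\HS_\nu$ whose rank as a name is less than $\nu$. The name $X_\nu^\bullet\in\HS_\nu$ is fixed by $\cG$. By Replacement in $M$, there is $\nu^*$ such that, for each $(\dot z,r)\in\dom\dot y\times\PP_\lambda$, if
\[
r\Vdash\exists w\in X_\nu^\bullet\ \varphi(\dot z,w)
\]
holds for some $\nu$, then it holds for some $\nu\leq\nu^*$. The value of $X^\bullet_{\nu^*}$ then contains a witness for every $z\in y$ that has one in $N$.

\smallskip
\emph{Power Set.}
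Let $\mu$ be a strong limit cardinal of $M$ greater than $\lambda$, $|\PP_\lambda|$ and $|\dom\dot y|$. It suffices to show that every $x\subseteq y$ in $N$ belongs to $N_\mu$.

Let $\dot x\in\HS$ be a name for $x$ fixed by $\fix(S,E)$. Split $E$ into the set $E_0$ of its rows of level below $\mu$ and the remainder $E_1$. Let $\PP'$ be the set of conditions that use only rows of level below $\lambda$ and rows in $E_0$. Then $|\dom\dot y\times\PP'|<\mu$, while $\PP\res E_1$ is closed under decreasing sequences of length less than $\mu$.

For each $(\dot z,r)\in\dom\dot y\times\PP'$, the set of $s\in\PP\res E_1$ satisfying
\begin{equation}\label{eq:decide}
\text{if $r\cup s'\Vdash\dot z\in\dot x$ for some $s'\leq s$ in $\PP\res E_1$, then $r\cup s\Vdash\dot z\in\dot x$}
\end{equation}
is dense and open. So some $s\in G\res E_1$ satisfies \eqref{eq:decide} for all these pairs. Put
\[
\dot x'=\{(\dot z,r)\in\dom\dot y\times\PP_\mu : r\cup s\Vdash\dot z\in\dot x\}.
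\]
A permutation in $\fix(S,E_0)$ that fixes $\dot y$ and moves only rows of level below $\mu$ fixes $s$ and $\dot x$, and hence fixes $\dot x'$. Thus $\dot x'\in\HS_\mu$.

The value of $\dot x'$ is contained in $x$, since $s\in G$. Conversely, every element of $x$ is the value of some $\dot z\in\dom\dot y$. By Lemma~\ref{lem:restrict}, the statement $\dot z\in\dot x$ is forced by $r\cup s'$ for some $r\in G\cap\PP'$ and some $s'\leq s$ in $G\res E_1$. Then $(\dot z,r)\in\dot x'$ by \eqref{eq:decide}. So $\dot x'$ names $x$.
\end{proof}

For a row $e$ of level $\kappa$, let $\dot a_e$ be the canonical name of the function $a_e=\bigcup G_e\colon\kappa\to2$. These functions are forced to be pairwise distinct. Put
\[
\dot A_{\kappa,p,i}=\{\dot a_{(\kappa,p,i,m)}:m\in\omega\}^\bullet .
\]
For $\pi\in\cG$ we have
\begin{equation}\label{eq:rotate}
\pi\dot a_e=\dot a_{\pi e},\qquad
\pi\dot A_{\kappa,p,i}=\dot A_{\kappa,p,i+c_\pi(\kappa,p)} .
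\end{equation}
If $\pi$ fixes a row of the family $(\kappa,p)$, then $c_\pi(\kappa,p)=0$. So all these names are in $\HS$. The values $A_{\kappa,p,i}$ are nonempty and pairwise disjoint.

\begin{proposition}\label{prop:svc}
$\SVC$ fails in $N$.
\end{proposition}

\begin{proof}
Let $Z\in N_\lambda$ and let $\kappa\geq\lambda$ be a level. Suppose that $u\colon Z\times\alpha\to A_{\kappa,2,0}$ is a surjection in $N$, with a name $\dot u\in\HS$ fixed by $\fix(S,E)$.

Choose a row $e\notin E$ in the block $(\kappa,2,0)$. There are $\dot z\in\HS_\lambda$, $\xi<\alpha$ and $r\in G$ such that $r$ forces that $\dot u$ is a function with $\dot u(\dot z,\check\xi)=\dot a_e$. Let $\pi$ transpose $e$ with another row $e'$ of the same block outside $E\cup\dom r$. Then $\pi$ fixes $\dot u$ and $\dot z$, and $\pi r$ is compatible with $r$. A common extension forces $\dot a_e=\dot a_{e'}$, which is impossible.
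\end{proof}

\paragraph{Graphical summary}
For $\lambda\leq\mu$ the models are related by the inclusions below. The top and bottom rows consist of models of $\BPI$. Within a column, the three models have the same subsets of each set in $M$.
\[
\begin{tikzcd}
 & N^+_\lambda \arrow[r,hook] & N^+_\mu & \\
 & N_\lambda \arrow[r,hook]\arrow[u,hook] & N_\mu \arrow[r,hook]\arrow[u,hook] & N\\
M \arrow[r,hook] & N^-_\lambda \arrow[r,hook]\arrow[u,hook] & N^-_\mu \arrow[u,hook] &
\end{tikzcd}
\]

\section{Producing injective groups by averaging}\label{sec:average}

We now transfer solutions of extension problems from $N^+_\lambda$ down to $N_\lambda$. The group $K_S$ of Example~\ref{ex:KS} and its topology have rank below $\omega+\omega$. By Lemma~\ref{lem:sandwich}(3), they are the same in $M$ and in all our models.

\begin{theorem}\label{thm:average}
If $S\in\cI$, then $K_S$ is injective in $N$.
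\end{theorem}

\begin{proof}
Write $K=K_S$. In $N$, let $A$ be a subgroup of $B$ and let $f\colon A\to K$ be a homomorphism. Choose $\lambda$ so that these objects belong to $N_\lambda$. All conditions and permutations below involve only levels below $\lambda$, and $\Vdash$ is the ordinary forcing relation of $\PP_\lambda$.

\smallskip
\emph{Step 1: a solution and an ultrafilter.}
By Lemmas~\ref{lem:sandwich}(1) and~\ref{lem:compact}, there is a homomorphism $h\colon B\to K$ in $N^+_\lambda$ that extends $f$.

Let $\Phi\in M$ be the set of finite sets of pairs $(\kappa,p)$, where $\kappa<\lambda$ is a level and $p\in\Pi$. By $\BPI$, the model $N^-_\lambda$ has an ultrafilter $U$ on $\Phi$ that contains every cone $\{F\in\Phi:F\supseteq F_0\}$. By Lemma~\ref{lem:sandwich}(2), $U$ is also an ultrafilter in $N^+_\lambda$.

Choose names $\dot A,\dot B,\dot f\in\HS_\lambda$, a name in $\HS_\lambda$ for the addition of $B$, and names $\dot h\in\HS^+_\lambda$ and $\dot U\in\HS^-_\lambda$. By the truth lemma, there is $r_0\in G\cap\PP_\lambda$ such that the stated properties of $A$, $B$, $f$, $h$ and $U$ hold for every generic filter containing $r_0$. Now choose $S'\in\cI$ with $S\subseteq S'$ and a finite set $E\supseteq\dom r_0$ of rows such that:
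\begin{itemize}
\item $\fix(S',E)$ fixes $\dot A$, $\dot B$, $\dot f$ and the name for the addition;
\item $\fix^+(E)$ fixes $\dot h$;
\item $\fix^-(E)$ fixes $\dot U$.
\end{itemize}

\smallskip
\emph{Step 2: the averages.}
Let $D$ be the set of pairs $(\kappa,p)$ with $\kappa<\lambda$ and $p\notin S'$ whose family is disjoint from $E$. Put
\[
\Delta=\bigoplus_{(\kappa,p)\in D}\Z/p .
\]
We extend each $c\in\Delta$ by zero outside $D$, and identify it with the permutation
\[
(\kappa,p,i,m)\longmapsto(\kappa,p,i+c(\kappa,p),m).
\]
Then $\Delta\subseteq\fix(S',E)$. So each $c\in\Delta$ fixes $r_0$ and the names of the extension problem. Hence $r_0$ forces that $c\dot h$ is a homomorphism $\dot B\to\check K$ extending $\dot f$. Let $h_c$ be its value.

Conjugation by $c$ maps $\fix^+(E')$ onto $\fix^+(cE')$ for every finite $E'$. Therefore $c$ preserves $\HS^+_\lambda$, and $c\dot h$ is fixed by $\fix^+(E)$. It follows that
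\[
\dot H=\langle c\dot h : c\in\Delta\rangle^\bullet
\]
belongs to $\HS^+_\lambda$, so the family $\langle h_c\rangle_{c\in\Delta}$ belongs to $N^+_\lambda$.

For $F\in\Phi$, let $\Delta_F$ be the finite subgroup of elements of $\Delta$ supported in $F$. Its order is a product of primes outside $S$, so multiplication by $|\Delta_F|$ is an automorphism of $K$. In $N^+_\lambda$ we can thus define
\begin{equation}\label{eq:limit}
h_F(b)=\frac{1}{|\Delta_F|}\sum_{c\in\Delta_F}h_c(b),
\qquad
\bar h(b)=\lim_{F\to U}h_F(b).
\end{equation}
The limit exists and is unique because $K$ is compact Hausdorff. Each $h_F$ is a homomorphism extending $f$. So is $\bar h$, because addition in $K$ is continuous. The same construction works for every generic filter containing $r_0$.

\smallskip
\emph{Step 3: invariance of the limit.}
Let $\Lambda(b,t,U,H)$ be the bounded formula, with further parameters from $M$, which says that $t$ is the limit in \eqref{eq:limit} computed from the family $H$. Explicitly, it says that $\{F\in\Phi:h_F(b)\in O\}\in U$ for every open neighbourhood $O\in M$ of $t$.

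Let $\pi\in\fix(S',E)$. Its shift has finite support, and it vanishes at the primes in $S'$ and at the families that meet $E$. So $c_\pi\in\Delta$. For $c\in\Delta$, the permutation $(c_\pi+c)^{-1}\circ\pi\circ c$ has shift zero and fixes $E$ pointwise. It therefore fixes $\dot h$, which means that
\[
\pi(c\dot h)=(c_\pi+c)\dot h .
\]
Thus $\pi\dot H$ names the translated family $\langle h_{c_\pi+c}\rangle_{c\in\Delta}$. If $F$ contains the support of $c_\pi$, then $c_\pi\in\Delta_F$, and the two families have the same average over $\Delta_F$. These $F$ form a cone, so the two limits agree. This reasoning applies to every generic filter containing $r_0$, and we conclude that
\begin{equation}\label{eq:invariant}
r_0\Vdash\forall b\in\dot B\ \forall t\in\check K\
\bigl(\Lambda(b,t,\dot U,\pi\dot H)\leftrightarrow\Lambda(b,t,\dot U,\dot H)\bigr).
\end{equation}
Moreover $\pi\dot U=\dot U$, because $\fix(S',E)\subseteq\fix^-(E)$. This is why $U$ was taken from $N^-_\lambda$.

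\smallskip
\emph{Step 4: a symmetric name.}
Put
\[
\dot k=\bigl\{(\langle\dot b,\check t\rangle^\bullet,r) :
\dot b\in\dom\dot B,\ t\in K,\ r\leq r_0,\
r\Vdash\dot b\in\dot B\wedge\Lambda(\dot b,\check t,\dot U,\dot H)\bigr\}.
\]
By the truth lemma, the value of $\dot k$ is $\bar h$. The names in its domain belong to $\HS_\lambda$.

Let $\pi\in\fix(S',E)$ and $(\langle\dot b,\check t\rangle^\bullet,r)\in\dot k$. Then $\pi\dot b\in\dom\dot B$ and $\pi r\leq r_0$. Since $\pi$ fixes $\dot B$ and $\dot U$,
\[
\pi r\Vdash\pi\dot b\in\dot B\wedge\Lambda(\pi\dot b,\check t,\dot U,\pi\dot H).
\]
By \eqref{eq:invariant} we may replace $\pi\dot H$ with $\dot H$. Hence $\pi\dot k\subseteq\dot k$, and applying this to $\pi^{-1}$ gives $\pi\dot k=\dot k$. So $\dot k\in\HS_\lambda$ and $\bar h\in N_\lambda$.
\end{proof}

\section{A characterization of the possible spectra}\label{sec:classification}

It remains to prove that $N$ has no injectives with more torsion than $\cI$ allows. The algebraic part of the argument is a theorem of $\ZF$.

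\begin{lemma}[$\ZF$]\label{lem:cycles}
Let $I$ be an injective $R$-module. Let $s$ be a permutation of a set $X$ all of whose orbits are finite, with sizes in $\tor(I)$. Then there is a function $u\colon X\to I^I$ such that $u(s(x))\neq u(x)$ for all $x\in X$.
\end{lemma}

\begin{proof}
The module $J=I^I$ is injective by Lemma~\ref{lem:closure}. For $p\in\tor(I)$, define $t_p\in J$ by $t_p(y)=y$ if $py=0$ and $t_p(y)=0$ otherwise. Then $t_p\neq0$ and $pt_p=0$.

Write $p(x)$ for the size of the orbit of $x$. Let $R^{(X)}$ be the free module on $X$, and let $B$ be the quotient of $J\oplus R^{(X)}$ by the submodule generated by the elements
\[
s(x)-x-t_{p(x)}\qquad(x\in X).
\]
We claim that the canonical map $J\to B$ is injective. Suppose that a finite sum $\sum_xr_x(s(x)-x-t_{p(x)})$ lies in $J$. The coefficient of $s(x)$ in this sum is $r_x-r_{s(x)}$, so $r_x$ is constant on each orbit. An orbit of size $p$ with constant coefficient $r$ contributes $-r(pt_p)=0$. So the sum is zero, which proves the claim.

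Since $J$ is injective, there is a retraction $B\to J$. Composing it with the canonical map $X\to B$ gives a function $u$ with $u(s(x))-u(x)=t_{p(x)}\neq0$.
\end{proof}

\begin{theorem}\label{thm:obstruction}
In $N$, every injective module $I$ over any ring satisfies $\tor(I)\in\cI$.
\end{theorem}

\begin{proof}
Let $S=\tor(I)$, which belongs to $M$ by Lemma~\ref{lem:sandwich}(3). Let $J$ be $I^I$ as computed in $N$, and choose $\lambda$ with $J\in N_\lambda$. Let $L\in M$ be an infinite set of levels $\geq\lambda$. Put
\[
X=\{A_{\kappa,p,i} : \kappa\in L,\ p\in S,\ i\in\Z/p\},
\qquad s(A_{\kappa,p,i})=A_{\kappa,p,i+1}.
\]
By \eqref{eq:rotate}, the canonical names of $X$ and $s$ are fixed by $\cG$, so $X,s\in N$. Lemma~\ref{lem:cycles}, applied in $N$, gives a function $u\colon X\to J$ with $u(s(x))\neq u(x)$ for all $x$. Let $\dot u\in\HS$ be a name for $u$ fixed by $\fix(S',E)$, where $S'\in\cI$.

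We show that $S\subseteq S'$. Suppose instead that $p\in S\setminus S'$. Choose $\kappa\in L$ such that the family $(\kappa,p)$ is disjoint from $E$. The element $u(A_{\kappa,p,0})$ of $J$ has a name $\dot y\in\HS_\lambda$, and some $r\in G$ forces
\[
\langle\dot A_{\kappa,p,0},\dot y\rangle\in\dot u
\qquad\text{and}\qquad
\langle\dot A_{\kappa,p,1},\dot y\rangle\notin\dot u .
\]
Let $\tau$ be a permutation of $\omega$ that moves the finite set of last coordinates of rows in $\dom r$ off itself. Let $\pi$ send $(\kappa,p,i,m)$ to $(\kappa,p,i+1,\tau(m))$ for all $i$ and $m$, and fix the rows of all other families.

Then $\pi\in\fix(S',E)$, so $\pi$ fixes $\dot u$. It fixes $\dot y$ because $\kappa\geq\lambda$. Hence $\pi r$ forces $\langle\dot A_{\kappa,p,1},\dot y\rangle\in\dot u$. But $r$ and $\pi r$ agree outside the family $(\kappa,p)$ and have disjoint domains inside it, so they are compatible. This is a contradiction.

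Therefore $S\subseteq S'$, and $S\in\cI$.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:zf} and Lemma~\ref{lem:sandwich}(3), $N$ is a model of $\ZF$ with the same ordinals and the same $V_\delta$ as $M$. Part (1) is Proposition~\ref{prop:svc}.

For part (2) we work in $N$. If $A$ embeds in an injective module $I$, then $\tor(A)\subseteq\tor(I)\in\cI$ by Theorem~\ref{thm:obstruction}. Conversely, let $S=\tor(A)\in\cI$. By Theorem~\ref{thm:average} and Example~\ref{ex:KS}, $K_S$ is a nonzero injective group with $\tor(K_S)=S$. Proposition~\ref{prop:spectrum} embeds the additive group of $A$ in an injective group. Lemma~\ref{lem:closure}(2) then embeds $A$ in an injective $R$-module.
\end{proof}

In particular, $N$ satisfies $\NI$ and its injective spectrum is exactly $\cI$. Two further descriptions follow.

\begin{corollary}\label{cor:rings}
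In $N$, the category of modules over a ring $R$ has enough injectives if and only if the set of primes that are not invertible in $R$ belongs to $\cI$.
\end{corollary}

\begin{proof}
Let $S$ be this set of primes. Every $R$-module $A$ has $\tor(A)\subseteq S$, and equality holds for $A=\bigoplus_{p\in S}R/pR$.
\end{proof}

\begin{corollary}\label{cor:countable}
In $N$, a countable divisible group $C$ is injective if and only if $\tor(C)\in\cI$.
\end{corollary}

\begin{proof}
One direction is Theorem~\ref{thm:obstruction}. For the other, let $S=\tor(C)\in\cI$. Since $N$ has no new reals, we may assume that $C\in M$ and that $C$ is countable there.

In $M$ all divisible groups are injective. As in the proof of Proposition~\ref{prop:spectrum}, we can choose in $M$, for each nonzero $a\in C$, a homomorphism $C\to K_S$ that does not vanish at $a$. So $C$ embeds in $K_S^\omega$, and it is a retract of $K_S^\omega$ in $M$. The group $K_S^\omega$ is the same in $N$, where it is injective by Theorem~\ref{thm:average} and Lemma~\ref{lem:closure}. Hence $C$ is injective in $N$.
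\end{proof}

\begin{example}[the improper ideal]\label{ex:all}
If $\cI$ contains all sets of primes, then every module category in $N$ has enough injectives, and $\SVC$ fails.
\end{example}

\begin{example}[the zero ideal]\label{ex:zero}
If $\cI=\{\emptyset\}$, then $\Q$ is injective in $N$, and a group embeds in an injective one if and only if it is torsion-free. In particular, $\Z/2$ embeds in no injective group.
\end{example}

\begin{example}[the ideal of finite sets]\label{ex:fin}
If $\cI$ consists of the finite sets, then $\Q$ and every Pr\"ufer group are injective in $N$. Every finitely generated group and every $p$-group embeds in an injective group. Yet neither $\Q/\Z$ nor $\prod_p\Z(p^\infty)$ does. So a countable product of injective groups can fail even to embed in an injective group.
\end{example}

\begin{example}[principal ideals]
Let $\cI$ consist of the subsets of a given set $S$ of primes. In $N$, a field of characteristic $p$ has a nonzero injective vector space if and only if $p\in S$. Fields of characteristic $0$ always have one.
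\end{example}

The ideals in Examples~\ref{ex:all}--\ref{ex:fin} are definable, and each axiom of $\ZF$ in $N$ uses only finitely many axioms of $\ZFC$ in $M$. The usual reflection argument therefore gives relative consistency statements.

\begin{corollary}
If $\ZF$ is consistent, then so are the following theories:
\begin{enumerate}
\item $\ZF+\EI+\neg\SVC$;
\item $\ZF+\NI+{}$``every injective abelian group is torsion-free'';
\item $\ZF+\neg\EI+{}$``$\Q$ and all the groups $\Z(p^\infty)$ are injective''.
\end{enumerate}
In particular, neither of the implications $\SVC\Rightarrow\EI\Rightarrow\NI$ can be reversed in $\ZF$.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

In a model of $\ZF$, the class of subgroups of injective abelian groups either contains only the zero group or has the form
\[
\{A:\tor(A)\in\cI\}
\]
for an ideal $\cI$ of sets of primes. Blass's model \cite{Blass} realizes the first alternative, and Theorem~\ref{thm:main} realizes every instance of the second. Since $\delta$ is arbitrary, the different ideals can be realized by models that agree with a given model of $\ZFC$ up to any prescribed rank.

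Related work on the existence and extension of linear forms without choice, such as \cite{Morillon}, fixes the target of the extension in advance. Principles of that kind can fail in set-sized symmetric extensions. The statements studied here allow a target of any size, so refuting them requires obstructions of unbounded rank.

Two questions remain. First, our supports contain only finitely many rows, and the proof of Proposition~\ref{prop:svc} shows that the infinite sets $A_{\kappa,2,0}$ are Dedekind-finite. We do not know whether every ideal can be realized together with dependent choice. Second, in our models a module embeds in an injective module exactly when its additive group embeds in an injective group. We do not know whether this equivalence is a theorem of $\ZF$.

\end{document}
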